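# Subgraph Isomorphism in Euclidean Tilings and Planar Graphs in Time $2^{O(\sqrt{n\log n})}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of finding a connected $n$-vertex pattern of bounded degree, as a subgraph or an induced subgraph, in a planar host.

- For planar hosts with $N$ vertices we give a deterministic algorithm with running time $2^{O(\sqrt{n\log n})}N^{O(1)}$. This improves both the randomized $2^{O(\sqrt n\log^2 n)}N^{O(1)}$ algorithm of Fomin et al. and the $N^{O(\sqrt N)}$ algorithm of Matoušek and Thomas.
- Subgraphs of the square, triangular and hexagonal tilings can therefore be recognized in time $2^{O(\sqrt{n\log n})}$ instead of $n^{O(\sqrt n)}$. We show that time $2^{o(\sqrt{n\log n})}$ in any of these tilings would give a subexponential algorithm for 3-SAT.
- The algorithm also handles patterns with lists. For that problem, time $2^{o(\sqrt{n\log n})}N^{O(1)}$ would give a subexponential algorithm for Subset Sum.

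The algorithm rests on a decomposition theorem, proved with circle packings, whose exponent $\sqrt{n\log n}$ is unconditionally optimal.

## 1 Introduction

In Subgraph Isomorphism we look for a copy of a *pattern* $H$ in a *host* $G$. Throughout, $n=|V(H)|$ and $N=|V(G)|$. In planar hosts, separators lead to running times with roughly $\sqrt n$ in the exponent if $H$ is connected and has bounded degree. The reductions of Bodlaender, Nederlof and van der Zanden [7] show why both conditions are needed.

For such patterns, Matoušek and Thomas [18] obtained time $N^{O(\sqrt N)}$ in 1992. Fomin, Lokshtanov, Marx, Pilipczuk, Pilipczuk and Saurabh [11] gave a randomized $2^{O(\sqrt n\log^2n)}N^{O(1)}$ algorithm, and Nederlof [21] gave a deterministic $2^{\widetilde O(\sqrt n)}N^{O(1)}$ algorithm.

Ingervo and Kisfaludi-Bak [14] considered the case where the host is the graph $T_{p,q}$ of a regular tiling. For the Euclidean tilings $T_{4,4}$, $T_{3,6}$ and $T_{6,3}$ they obtained time $n^{O(\sqrt n)}$. From a reduction of Bhatt and Cosmadakis [5] they deduced that the Exponential Time Hypothesis (ETH) excludes time $2^{o(\sqrt n)}$ in the square grid.

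The logarithmic gap has a natural cause. A separator of the host contains about $\sqrt n$ pattern vertices, and naming each of them takes $\log n$ bits.

**Question 1.** How much of this logarithmic factor is necessary, in tilings and in general planar hosts?

### 1.1 Our contribution

**The algorithm.** The square root of the logarithm suffices. In the problem *with lists*, each pattern vertex comes with a set of permitted images.

**Theorem 1.** *Let $G$ be planar, and let $H$ be connected with maximum degree at most $\Delta$. Then Subgraph Isomorphism and Induced Subgraph Isomorphism, with or without lists, can be solved deterministically in time $2^{O(\sqrt{\Delta n\log n})}N^{O(1)}$.*

The hidden constants are absolute, and the degrees of $G$ are unrestricted.

**Corollary 2.** *Subgraphs and induced subgraphs of $T_{4,4}$, $T_{3,6}$ and $T_{6,3}$ can be recognized in time $2^{O(\sqrt{n\log n})}$.*

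To see where the exponent comes from, fix $\Delta$ and cut the pattern into connected clusters of about $\log n$ vertices. Contracting them leaves a planar graph whose separators have $O(\sqrt{n/\log n})$ clusters. Once one vertex of a cluster has been named, each further vertex costs $O(1)$ bits. A separator therefore costs $O(\sqrt{n\log n})$ bits.

The difficulty is that we must separate the host, which may be huge and have large degrees. We can afford to name only a constant number of host vertices outright. We therefore represent $G$ by a circle packing and refine a quadtree around the unknown solution. A separator becomes a connected set of quadtree cells, and each step from a cell to its neighbor costs $O(1)$ bits. The quadtree can be very large, but it splits into pieces of size $O(n)$ along curves that meet at most two circles of the solution.

**Lower bounds.** We state our reductions without any complexity assumption.

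**Theorem 3.** *Fix a Euclidean tiling $T_{p,q}$. Let $\Phi$ be a 3-CNF formula with $\nu$ variables, each occurring at most three times. In polynomial time one can construct a connected graph $H$ with $O(\nu^2/\log\nu)$ vertices such that $H$ is an induced subgraph of $T_{p,q}$ if $\Phi$ is satisfiable, and is not a subgraph of $T_{p,q}$ otherwise.*

ETH excludes time $2^{o(\nu)}$ for these formulas [3]. Under the hypothesis used in [14], Corollary 2 is thus optimal, and so is Theorem 1 for every fixed $\Delta\ge3$.

Very recent work calls ETH itself into question; see [2]. We have not verified that work, but it makes independent evidence of optimality desirable. Proposition 15 shows unconditionally that our decomposition theorem is tight. We also prove the following.

**Theorem 4.** *Subset Sum on $\nu$ non-negative integers of $O(\nu)$ bits reduces in polynomial time to Subgraph Isomorphism with lists, where the host is planar and the pattern is a bounded-degree tree with $O(\nu^2/\log\nu)$ vertices.*

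### 1.2 Further related work

An $n^{O(\sqrt n)}$ algorithm for the square grid also appears in [12], and Binnendyk [6] studies grids of higher dimension. Marx, Pilipczuk and Pilipczuk [17] extend the randomized $2^{\widetilde O(\sqrt n)}N^{O(1)}$ bound to all hosts that exclude a fixed minor.

We build on several known ideas. Large separators that contain few pattern vertices are used in [17, 21]. Marx and Pilipczuk [16] treat whole connected objects as single vertices of a separator. Circle packings were used to find separators in [19], and balanced quadtrees with compressed clusters come from mesh generation [4]. Dynamic programming over a family of candidate bags is due to Bouchitté and Todinca [8]; see also [1]. The flags in the proof of Theorem 3 come from the logic engine [5, 10], to which we add sliding rows.

## 2 Preliminaries

Logarithms are binary. We assume that $2\le\Delta\le n\le N$ and that $H$ is planar.

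**Embeddings and traces.** An *embedding* is an injective map $\phi:V(H)\to V(G)$ that sends edges to edges. A *trace* is a pair $(S,\psi)$, where $S\subseteq V(G)$ and $\psi$ embeds an induced subgraph of $H$ into $G[S]$. Its *load* is $\sum_{x\in\operatorname{dom}\psi}\deg_H(x)$. The *trace of $\phi$ on $S$* consists of $S$ and the restriction of $\phi$ to $\phi^{-1}(S)$.

A family $\mathcal F$ of traces *covers* $\phi$ if $G$ has a tree decomposition such that the trace of $\phi$ on every bag belongs to $\mathcal F$.

**Tree decompositions.** An *adhesion set* is the intersection of two adjacent bags. The *torso* of a bag is the graph it induces, with its adhesion sets made into cliques. Since every clique lies in a bag, tree decompositions of all the torsos can be joined into one of the whole graph without creating new bags.

A planar graph with $m$ vertices has treewidth $O(\sqrt m)$. We will need connected bags.

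**Lemma 5** (Hamann and Weißauer [13, Theorem 2]). *If the cycle space of a graph $J$ is generated by triangles, then $J$ has a tree decomposition of width $\operatorname{tw}(J)$ in which every bag induces a connected subgraph.*

**Circle packings.** A *packing* of $G$ is a family of closed disks $D_v^*$, $v\in V(G)$, with disjoint interiors, in which adjacent vertices have tangent disks. We write $c_v$ and $r_v$ for the centers and radii, and $r_{\min}$ for the smallest radius.

**Lemma 6.** *In time $N^{O(1)}$ one can compute closed disks $D_v$, with rational centers and radii, for which there is a packing of $G$ with the following properties.*

1. *Each $D_v$ contains $D_v^*$ and lies within distance $r_{\min}/10$ of it.*
2. *We have $r_{\min}\ge2^{-N^{O(1)}}$, and all disks lie within distance $1/10$ of $(1/2,1/2)$.*
3. *No point of tangency has a dyadic rational coordinate.*

*Proof.* Extend $G$ to a triangulation. Mohar's deterministic algorithm [20] approximates the centers and radii of a packing in time polynomial in $N$ and the number of bits of precision. With three equal outer disks, the ratio of any two radii is $N^{O(N)}$ [9]. Polynomially many bits therefore suffice. Rescale, translate and slightly enlarge the computed disks, so that the first two properties hold with room to spare. A tiny generic translation of the exact packing gives the third. ∎

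The algorithm uses only the disks $D_v$. The exact packing appears only in the analysis.

## 3 Structural properties of connected patterns in planar graphs

Put $t=\sqrt{\Delta n\log n}$. This section proves the decomposition theorem.

**Theorem 7.** *Given $G$ and $H$ as in Theorem 1, one can compute in time $2^{O(t)}N^{O(1)}$ a family of traces of load $O(t)$ that covers every embedding of $H$ into $G$.*

Fix an embedding $\phi$ and let $X=\phi(V(H))$. We construct a tree decomposition of $G$ in which the trace on each bag has a description of $O(t+\log N)$ bits. The *pattern circles* are the boundaries of the disks $D_v^*$ with $v\in X$.

### 3.1 A quadtree around the solution

We use closed dyadic squares of side at most $1$. For such a square $Q$, let $\ell(Q)$ be its side, and let $aQ$ be the concentric square of side $a\ell(Q)$.

Call $Q$ *occupied* if $c_v\in Q$ and $r_v\le\ell(Q)$ for some $v\in X$. Call $Q$ *split* if it intersects an occupied square of the same size. The parent of a split square is split. A *leaf* is a square that is not split but whose parent is.

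The leaves tile $3Q_0$, where $Q_0=[0,1]^2$, and they have side at least $r_{\min}/2$. If $Q$ is occupied, then $3Q$ is a union of leaves of side at most $\ell(Q)/2$.

**Lemma 8.** *The sides of intersecting leaves differ by a factor of at most $2$. If $v\in X$ and $D_v$ meets a leaf $P$, then $r_v>\ell(P)/2$.*

*Proof.* Suppose that leaves $P,P'$ intersect and $\ell(P')\ge4\ell(P)$. The parent of $P$ is split. Hence some $v\in X$ has $r_v\le2\ell(P)$ and center within $\ell_\infty$-distance $4\ell(P)$ of $P'$. Then $c_v\in3P'$, so $P'$ is split, a contradiction.

Similarly, if $r_v\le\ell(P)/2$ and $D_v$ meets $P$, then $c_v\in3P$, so $P$ is split. ∎

### 3.2 Cutting the quadtree into pieces of linear size

Let $\Pi$ contain the center of each pattern circle and one point on that circle. An occupied square $Q$ is *quiet* if $\Pi\cap101Q$ has diameter less than $\ell(Q)/4$. Otherwise it is *busy*. Note that $Q_0$ is quiet.

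**Lemma 9.** *Let $Q$ be quiet, let $\ell=\ell(Q)$, and let $\gamma$ be the boundary of $3Q$.*

1. *Every leaf that meets $\gamma$ has side between $\ell/4$ and $\ell$.*
2. *If $v\in X$ and $D_v$ meets $\gamma$, then $r_v>20\ell$.*
3. *At most two pattern circles meet $\gamma$.*

*Proof.* Every point of $\Pi\cap101Q$ is within distance $\ell/4$ of $Q$.

(1) No point of $\Pi$ is within $\ell_\infty$-distance $\ell/2$ of $\gamma$. So no split square of side $\ell/4$ meets $\gamma$, which gives the lower bound. Leaves inside $3Q$ have side at most $\ell/2$, so Lemma 8 gives the upper bound.

(2) If $r_v\le20\ell$, then both points that $v$ contributes to $\Pi$ lie in $101Q$. Thus $r_v<\ell/4$ and $c_v$ is within $\ell/4$ of $Q$. Then $D_v$ cannot reach $\gamma$.

(3) Suppose that three pattern circles meet $\gamma$. Inside each, choose a disk of radius $20\ell$ that meets $\gamma$. The three centers are within $23\ell$ of the center of $Q$. Two of them are therefore at distance at most $23\sqrt3\,\ell<40\ell$, so two of the disks overlap. This is impossible. ∎

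Choose a maximal family of squares $3Q$, with $Q$ quiet, that contains $3Q_0$ and has pairwise disjoint boundaries. We call its members *windows*. Any two windows are nested or disjoint, so they form a tree under inclusion.

For a window $K$, let $R_K$ be $K$ minus the interiors of its children. This is a union of leaves. There are at most $n$ children, because they are disjoint and each contains the center of a pattern circle.

**Lemma 10.** *Each $R_K$ consists of $O(n)$ leaves.*

*Proof.* We first show that there are $O(n)$ busy squares. Order $\Pi$ as $p_1,p_2,\dots$, always taking next a point farthest from those already chosen. Let $\rho_i$ be the distance from $p_i$ to its predecessors, with $\rho_1=\infty$. For any $\ell$, every point of $\Pi$ is at distance less than $\ell/12$ from the set $\{p_i:\rho_i\ge\ell/12\}$.

If $Q$ is busy and has side $\ell$, this set therefore has two distinct points in $103Q$. The later one, $p_i$, satisfies $\ell/12\le\rho_i\le150\ell$. Charge $Q$ to $p_i$. Each point is charged at $O(1)$ scales, and by $O(1)$ squares at each scale.

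Now let $P\subseteq R_K$ be a leaf. There is an occupied square $Q$ of side $\ell=2\ell(P)$ with $P\subseteq3Q$. Each $Q$ accounts for at most $36$ leaves in this way, so it remains to count the quiet squares $Q$ that arise.

We claim that for such a square, $3Q$ meets a window of side $\Theta(\ell)$ that is $K$ or a child of $K$. If $\partial(3Q)$ meets the boundary of $K$ or of a child, apply Lemma 9(1) to a leaf containing a common point. Otherwise there are three cases.

- The curve $\partial(3Q)$ lies in the interior of $R_K$. This contradicts the maximality of the family of windows.
- It lies inside a child of $K$. This contradicts $P\subseteq3Q$.
- It lies outside $K$. Then $P\subseteq K\subseteq3Q$, so $K$ has side $\Theta(\ell)$.

This proves the claim. Each of these at most $n+1$ windows accounts for $O(1)$ squares $Q$. ∎

For $v\in X$ let $B_v$ be its pattern circle, and for $v\notin X$ let $B_v=D_v$. These sets are connected. For each edge $uv$ of $G$, both $B_u$ and $B_v$ contain the point of tangency. Define
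$$V_K=\{v\in V(G):B_v\cap R_K\ne\emptyset\}.$$

The boundary of a window separates the regions in its subtree from all other regions. Hence the sets $V_K$ form a tree decomposition of $G$. The adhesion set between $K$ and its parent is $\{v:B_v\cap\partial K\ne\emptyset\}$. It now suffices to decompose the torso of each $V_K$.

### 3.3 A plane graph for one torso

Fix a window $K$. Its *cells* are the leaves in $R_K$, the children of $K$, and the closure of the exterior of $K$. These $O(n)$ sets cover the plane and have disjoint interiors.

Each cell has an *atom*, which is its intersection with $R_K$. The atom of a leaf $P$ is $P$ itself, and its *scale* is $\ell(P)$. Every other atom is a window boundary $\partial(3Q)$, and its scale is $\ell(Q)$. For an atom $A$ of scale $\ell$, put
$$\Lambda(A)=\{v\in V(G): D_v\text{ meets }A\text{ and has radius greater than }\ell/2\}.$$
This set can be computed from $A$ without knowing $\phi$. We use two facts.

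**(A1)** Given an atom, any atom that intersects it can be specified with $O(1)$ bits. Indeed, by Lemmas 8 and 9 the two scales differ by a factor of at most $4$.

**(A2)** The set $\Lambda(A)$ contains every $v\in X$ for which $D_v$ meets $A$, and $|\Lambda(A)|=O(1)$. The first part follows from the same lemmas. For the second, recall that $\ell\ge r_{\min}/2$. So for each $v\in\Lambda(A)$, the disk $D_v^*$ contains a disk of radius $\ell/4$ within distance $\ell$ of $A$. These disks have disjoint interiors.

We build a plane multigraph $M$ in four steps.

1. Draw all cell boundaries and all $n$ pattern circles, including those that miss $R_K$. The vertices are the cell corners, the points where circles meet cell boundaries, and the points of tangency between pattern circles.
2. Split each point of tangency into two vertices, one on each circle, joined by a *contact edge*. By Lemma 6(3), this happens in the interior of a cell.
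3. Suppose that the boundary of $K$ or of a child meets two pattern circles. Choose an arc of that boundary that joins them and has no circle meeting its interior. Add an edge between the ends of the arc, drawn next to it on the side away from $R_K$.
4. The cell boundaries form a connected subgraph. So do the circles and contact edges, since $H$ is connected. If these subgraphs are disjoint, join them by one edge inside a face.

The graph $M$ is connected and has bounded degree. Each face lies in one cell. There are at most $3n$ points of tangency by planarity, so Lemma 10 and (A2) give $|V(M)|=O(n)$.

For $v\in V_K\cap X$, let $M_v$ be the set of vertices on the circle $B_v$. For $v\in V_K\setminus X$, let $M_v$ be the set of vertices on the boundaries of those cells whose atoms meet $D_v$.

**Lemma 11.** *For any tree decomposition of $M$, replacing each bag $W$ by*
$$S(W)=\{v\in V_K:M_v\cap W\ne\emptyset\}$$
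*gives a tree decomposition of the torso of $V_K$.*

*Proof.* It suffices to show that each $M_v$ is nonempty and connected, and that $M_u$ and $M_v$ intersect or are adjacent whenever $uv$ is an edge of the torso.

The first statement is clear for $v\in X$. For $v\notin X$, the cells that meet $D_v$ have a connected intersection graph. Since $D_v$ meets $R_K$, it meets the atom of each of these cells. Intersecting cells share a boundary vertex, so $M_v$ is connected.

Suppose that $B_u$ and $B_v$ both meet the boundary of $K$, or both meet the boundary of one child. If $u,v\in X$, then Lemma 9(3) and step 3 provide an edge between $M_u$ and $M_v$. Otherwise the two sets share a vertex on that boundary.

In the remaining case, $uv\in E(G)$ and the point of tangency lies in a leaf $P\subseteq R_K$. If $u,v\in X$, there is a contact edge. If $u,v\notin X$, both sets contain the vertices of $\partial P$. If only $u$ is in $X$, then by Lemma 8 its circle does not fit inside $P$. It therefore meets $\partial P$ in a vertex of $M_u\cap M_v$. ∎

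### 3.4 Clusters

A vertex of $M$ on the circle of $\phi(x)$ has *owner* $x\in V(H)$. Take a spanning path of each circle, and join these paths by the contact edges that correspond to a spanning tree of $H$. This gives a tree $\mathcal T_H$ in which adjacent vertices have equal or adjacent owners. Extend it to a rooted spanning tree $\mathcal T$ of $M$.

Give every vertex of $M$ weight $\lceil\log\Delta\rceil$. For each $x\in V(H)$, add $\deg_H(x)$ to the weight of the highest vertex of $\mathcal T$ owned by $x$. The total weight is $O(n\log\Delta)$.

Put $s=\Delta+\lceil\log n\rceil$. Repeatedly cut off a lowest rooted subtree of weight at least $s$, and keep any remainder as a last piece. We call the pieces *clusters*. Since $\mathcal T$ has bounded degree and every vertex has weight $O(s)$, each cluster has weight $O(s)$. There are $O(n\log\Delta/s)$ clusters. They have two further properties.

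**(C1)** The intersection of a cluster with $\mathcal T_H$ is connected or empty, because both are subtrees of $\mathcal T$.

**(C2)** The distinct owners in a cluster have total degree $O(s)$ in $H$. Indeed, suppose that a cluster meets a circle but misses its highest vertex. Then the highest vertex of the cluster lies on that circle. So the weight of the cluster pays for all its owners but one.

Add edges inside the faces of $M$ until every facial walk has length at most three. Loops and parallel edges are allowed. Call the result $M^+$. Every edge of $M^+$ lies in one cell.

**Lemma 12.** *The graph $M^+$ has a tree decomposition in which every bag is connected and is a union of $O(t/s)$ clusters.*

*Proof.* Contract the clusters and remove loops and duplicate edges. This gives a simple planar graph $J$. Every cycle of $J$ lifts to a cycle of $M^+$, which is a sum of facial walks modulo $2$. Each facial walk projects to a triangle or to zero. So triangles generate the cycle space of $J$.

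By Lemma 5, $J$ has a tree decomposition with connected bags of size $O(\sqrt{n\log\Delta/s})$. This is $O(t/s)$, because $s\log\Delta=O(\Delta\log n)$. Undo the contractions. ∎

### 3.5 Encoding a bag

*Proof of Theorem 7.* Apply Lemmas 12 and 11 to every window and join the results. This gives a tree decomposition of $G$ whose bags have the form $S(W)$. Each $W$ has weight $O(t)$, so $|W|\log\Delta=O(t)$. By (C2), the trace of $\phi$ on $S(W)$ has load $O(t)$.

Choose a rooted spanning tree of $M^+[W]$ that contains the edges of $\mathcal T$ inside each cluster of $W$. Record the following.

1. **The tree.** Record its shape. Mark the vertices that have owners, and the edges of $\mathcal T_H$ inside clusters. This takes $O(|W|)$ bits.

2. **Locations.** For each $z\in W$, record the atom $A_z$ of a cell containing $z$. At the root, this atom lies in $3Q$ for an occupied square $Q$ of comparable scale. It is therefore specified by a host vertex, one of $N^{O(1)}$ scales, and $O(1)$ further bits. This costs $O(\log N)$ bits. Every other vertex shares a cell with its parent, so it costs $O(1)$ bits by (A1).

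3. **Incident cells.** For each $z\in W$, record the atoms $A$ of the at most four cells that have $z$ on their boundary. Also record the sets $X\cap\Lambda(A)$. By (A1) and (A2), this takes $O(|W|)$ bits.

4. **Owners.** In each cluster that meets $\mathcal T_H$, name the owner of one vertex. By (C1), the other owners can be given along marked edges, using $O(\log\Delta)$ bits each. The total is
$$O\big((t/s)\log n+|W|\log\Delta\big)=O(t).$$

5. **Images.** For each $z\in W$ on a pattern circle $B_v$, record whether $v\in V_K$. If so, the connected set $B_v$ meets both $R_K$ and the chosen cell of $z$, and hence meets $A_z$. Record the index of $v$ in $\Lambda(A_z)$. By (A2), this takes $O(|W|)$ bits.

These data determine the trace. To obtain $S(W)\setminus X$, take all $v$ for which $D_v$ meets an atom of item 3, and remove the recorded sets $X\cap\Lambda(A)$. Item 5 gives $S(W)\cap X$, and item 4 gives the preimages of these vertices.

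Decoding takes polynomial time and uses only $G$, $H$ and the disks $D_v$. To build the family, decode all strings of $O(t+\log N)$ bits and keep the results that are traces of load $O(t)$. ∎

## 4 Algorithm for (Induced) Subgraph Isomorphism in planar graphs

In this section, all embeddings must respect the lists, and in the induced problem they must also preserve non-edges. We discard traces that violate these conditions.

**Lemma 13.** *Let $\mathcal F$ be a family of traces of load at most $\tau$ that covers every embedding of $H$ into $G$. Then the existence of an embedding can be decided in time $(|\mathcal F|+1)^2\,2^{O(\tau)}N^{O(1)}$.*

*Proof.* Add the empty trace to $\mathcal F$. For every $(S,\psi)\in\mathcal F$, the graph $H-\operatorname{dom}\psi$ has at most $\tau+1$ components, since $H$ is connected.

**The table.** A *state* is a tuple $(S,\psi,C,Y)$, where $(S,\psi)\in\mathcal F$, the set $C$ is a component of $G-S$, and $Y$ is a possibly empty union of components of $H-\operatorname{dom}\psi$. We process the states in order of increasing $|C|$. We mark a state if some $(S',\psi')\in\mathcal F$ satisfies the following conditions, in which neighborhoods are open.

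1. $N_G(C)\subseteq S'$ and $S'\cap C\ne\emptyset$.
2. The maps $\psi$ and $\psi'$ send the same set $Z$ into $N_G(C)$ and agree on it, and $N_H(Y)\subseteq Z$.
3. $\psi'^{-1}(C)\subseteq Y$. The rest of $Y$ can be divided into possibly empty sets $Y_{C'}$, one for each component $C'$ of $G[C\setminus S']$, so that every $(S',\psi',C',Y_{C'})$ is a marked state.

By condition 1, each $C'$ is a component of $G-S'$ and is smaller than $C$. Condition 3 can be tested in time $3^{\tau+1}N^{O(1)}$. For this, process the components $C'$ in turn, and store which sets of components of $H-\operatorname{dom}\psi'$ can have been used so far.

We accept if $(\emptyset,\emptyset,C,V(H))$ is marked for some component $C$ of $G$. The running time is as claimed.

**Soundness.** We show by induction that for a marked state, $\psi$ extends to an embedding of $H[\operatorname{dom}\psi\cup Y]$ that sends $Y$ into $C$.

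There are no edges between distinct sets $C'$, and none between distinct sets $Y_{C'}$. The extensions of $\psi'$ for the smaller states therefore combine into one embedding. Restrict it to $Y\cup Z$. By condition 2, the result agrees with $\psi$ on $Z$. No edge of $H$ joins $Y$ to $\operatorname{dom}\psi\setminus Z$, and no edge of $G$ joins $C$ to $S\setminus N_G(C)$. Its union with $\psi$ is thus the required embedding.

**Completeness.** Let $\phi$ be an embedding, and fix a tree decomposition showing that $\mathcal F$ covers it. Let $S$ be a bag or the empty set, let $(S,\psi)$ be the trace of $\phi$, and let $C$ be a component of $G-S$. We show by induction on $|C|$ that $(S,\psi,C,\phi^{-1}(C))$ is marked.

Root the decomposition at $S$, or arbitrarily if $S=\emptyset$. The bags that meet $C$ form a subtree. Let $S'$ be its highest bag. Each vertex of $N_G(C)$ occurs both at the root and in this subtree, so it belongs to $S'$. The trace of $\phi$ on $S'$ now satisfies all three conditions, with $Y_{C'}=\phi^{-1}(C')$. Taking $S=\emptyset$ shows that the algorithm accepts. ∎

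*Proof of Theorem 1 and Corollary 2.* The theorem follows from Theorem 7 and Lemma 13. For the corollary, reject if some degree exceeds $6$. The components of $H$ can be placed far apart, so we test them separately. By vertex-transitivity, we may take as host a ball of radius $n$ in the tiling. It has $O(n^2)$ vertices. ∎

## 5 Lower bound for Euclidean tilings

We prove Theorem 3. In the logic engine, each row stores one variable by being flipped or not. In our construction, each row stores $\Theta(\log\nu)$ variables in its horizontal offset.

### 5.1 Rigid pieces

Draw $T_{p,q}$ with unit edges, one of which joins $(0,0)$ to $(1,0)$. The translations by $(3,0)$ and $(0,\eta)$ are symmetries, where $\eta=1$ for the square tiling and $\eta=\sqrt3$ otherwise. For a connected open set $\Omega$, let $[\Omega]$ be the graph formed by the tiles that meet $\Omega$.

**Lemma 14.** *Every embedding of $[\Omega]$ into $T_{p,q}$ is the restriction of a symmetry of the tiling. If symmetries $g_1,g_2$ send $[\Omega_1]$ and $[\Omega_2]$ to vertex-disjoint graphs, then $g_1\Omega_1\cap g_2\Omega_2=\emptyset$.*

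*Proof.* Every $p$-cycle bounds a tile. On each tile, the embedding therefore agrees with a unique symmetry. Two tiles with a common edge have distinct images with a common edge, so their symmetries coincide. The tiles of $[\Omega]$ are connected through common edges, which proves the first statement. For the second, a common point would lie in a tile of both images. ∎

An *axis* is a horizontal line at a height in $\eta\mathbb Z$. It is a mirror line of the tiling. Its *spine* consists of the edges on it and, in $T_{6,3}$, the hexagons it passes through. Consecutive vertices on an axis are adjacent, or are opposite corners of such a hexagon. Every embedding of a stretch of spine thus preserves the distance between them. Also, every edge or tile that meets an axis has a vertex on it.

A *disk with reaches $(\alpha,\beta)$* at a point of an axis, where $\alpha>\beta$, is an open disk whose vertical diameter passes through that point and extends $\alpha$ to one side and $\beta$ to the other. It *points* to the side of $\alpha$. We attach disks $\Omega$ to a spine by taking the subgraph induced by the spine and the graphs $[\Omega]$. If the disks are far apart, reflecting any one of them in the axis gives an isomorphic graph.

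### 5.2 The construction

We may assume that $\nu$ is large. Put $b=\lfloor\frac12\log\nu\rfloor$ and $L=2^b$. Divide the variables into $\lceil\nu/b\rceil$ *blocks* of size at most $b$. An integer $a\ge0$ encodes an assignment of a block by its last $b$ bits.

Give the clauses distinct *columns* in $\{3L+1,\dots,3L+4\nu\}$, so that clauses using a common block have columns more than $3L$ apart. This can be done greedily. There are at most $3\nu$ clauses, and each shares a block with at most $9b$ others. So at most $3\nu+9b(6L+1)<4\nu$ columns are ever excluded.

Let $\delta=10^{-4}$. Fix constants $h\in\eta\mathbb Z$ and $w\in3\mathbb Z$ with $10^7\le h\le w\le1.01h$. Starting at the origin, lay out a rectangular array of *chambers*, each of width $2w$ and height $2h$. The array has $6L+4\nu$ columns and $m=2\lceil\nu/b\rceil-1$ rows. Assign one block to each odd row. The $m+1$ horizontal lines bounding the rows are the *walls*. The walls and the middle lines of the rows are axes.

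We use the following disks.

| Disk | Reaches, in units of $h$ |
|---|---|
| Large flag | $(0.2,\ 0.2-12\delta)$ |
| Small flag | $(0.2-4\delta,\ 0.2-12\delta)$ |
| Large bead | $(0.8+11\delta,\ 0.8-\delta)$ |
| Small bead | $(0.8+3\delta,\ 0.8-\delta)$ |

**Posts and flags.** At every chamber corner, center an open disk of radius $\sqrt{w^2+h^2}-(0.8+12\delta)h$, called a *post*. This radius is less than $0.63h$.

In each clause column, put a flag on every wall, at the middle of the chamber side. Each wall borders exactly one odd row. The flag is small if the clause uses the block of that row, and large otherwise.

**The frame.** Let $\Omega_0$ be the union of the open $10$-neighborhood of the boundary of the array, the posts on that boundary, and the flags of the top and bottom walls, pointing inward. The *frame* is $[\Omega_0]$. Each inner wall carries a spine, with its posts and flags, and both ends of this spine lie in the frame. Let $F$ be the graph induced by all these pieces.

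**Necklaces.** Each row has a *necklace*: a stretch of spine carrying beads $1,\dots,3L+4\nu$ at spacing $2w$. The necklace has *offset* $a$ if bead $j$ lies in column $j+a$ for all $j$.

In an odd row, bead $j$ is small exactly when there is a clause column $c$ such that $0\le c-j\le3L$ and the assignment $c-j$ of the row's block makes a literal of that clause true. In even rows, all beads are large.

**Tethers.** A path joins each necklace to the left side of the frame. For an offset $a$ with $2L\le a<3L$, we lay it out as an induced path within distance $100$ of the middle line, in three separate lanes:

- it runs right to $x=(3L+1-a)w$;
- it turns and runs left to $x=w$;
- it turns again and runs right to the start of the necklace, at $x=2aw$.

Use fixed shapes for the turns, and translates of one $3$-periodic path for the lanes. The total horizontal travel, measured from $x=0$, is $6Lw$. The number of edges is therefore independent of $a$.

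The pattern $H$ consists of disjoint copies of $F$ and the tethered necklaces, together with the tiling edges between the tethers and the frame. It is connected and has $O(m\nu)=O(\nu^2/\log\nu)$ vertices.

### 5.3 Proof of Theorem 3

**Suppose that $\Phi$ is satisfiable.** Place the necklaces on the middle lines, with offsets in $[2L,3L)$ that encode a satisfying assignment. For each clause, choose a row whose block satisfies it, and point all flags in its column toward that row.

The chosen chamber has two small flags and a small bead. They are separated by at least
$$\big(1-(0.2-4\delta)-(0.8+3\delta)\big)h=\delta h.$$
Every other chamber in the column has exactly one flag pointing into it. Point its bead away from that flag. The two gaps are then at least $\delta h$, because
$$0.2+(0.8-\delta)=(0.2-12\delta)+(0.8+11\delta)=1-\delta.$$

Beads are also at least $\delta h$ from the posts, and all other pieces that should not touch are more than $h/10$ apart. Tiles have diameter at most $2$, while $\delta h\ge1000$. We thus obtain an induced copy of $H$.

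**Suppose that $H$ has an embedding.** By Lemma 14, we may assume that it fixes the frame. Each inner wall has fixed ends, and the distances between its consecutive axis vertices are preserved. By the triangle inequality, all its axis vertices are fixed. So the posts occupy their original disks, and each flag is at most reflected in its wall.

Each necklace stays in its row, and so do the disks of its beads. Indeed, its tether starts in that row, and every edge or tile that meets the boundary of the row has a vertex occupied by $F$.

Consider the center $z$ of a bead. Let $(x,y)$ be its position relative to the center of a chamber containing it. The bead has radius at least $0.8h$, and by Lemma 14 it avoids the four posts of this chamber. Hence
$$w^2+h^2-35\delta h^2\ \le\ (w-|x|)^2+(h-|y|)^2\ \le\ w^2+h^2-h(|x|+|y|).$$
Thus $|x|+|y|\le35\delta h$. In particular, distinct beads lie in distinct chambers.

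The spine keeps the centers of consecutive beads within distance $2w+12\delta h+2$ of each other. Their chambers are therefore adjacent, and the necklace occupies an interval of chambers in order. It runs from left to right, because the tether keeps bead $1$ in the first $O(L)=o(\nu)$ columns. So each row has an offset in $\{0,\dots,3L\}$, and each chamber of a clause column contains a bead. The offsets define an assignment of the variables.

Fix a clause column $c$. Its $m+1$ flags point into $m$ chambers, so two of them point into the same chamber. Let $f_1,f_2$ be their centers and $\alpha_1,\alpha_2$ their longer reaches. Let the bead in this chamber have center $z$ and diameter $d$. It avoids both flags, and $z$ has vertical distance at least $0.9h$ from $f_1$ and $f_2$. Therefore
$$\alpha_1+\alpha_2+d-2h\ \le\ |zf_1|+|zf_2|-|f_1f_2|\ \le\ \frac{(35\delta h)^2}{0.9h}\ <\ \delta h.$$

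The left side is at least $2\delta h$ if the bead is large, or if both flags are large. So the bead is small, its row is odd, and the clause uses the block of this row.

Let $a$ be the offset of the row, so that the bead has number $c-a$. Since the bead is small, there is a clause column $c'$ such that $0\le c'-c+a\le3L$ and the assignment $c'-c+a$ of this block satisfies that clause. Both clauses use the block, and $|c'-c|\le3L$. Hence $c'=c$, and the assignment $a$ satisfies the clause in column $c$. ∎

## 6 Lower bounds that do not use ETH

Both constructions use the same gadget. A *track* with parameters $L,r$ has positions $1,\dots,2L+2r+1$. The *double positions* $L+2,L+4,\dots,L+2r$ hold two vertices each, and the other positions hold one. Vertices in consecutive positions are adjacent. An additional *anchor* is adjacent to the first $L$ positions.

The corresponding part of the pattern is a *rope*: a path $p_1\dots p_{L+2r+1}$, with $p_1$ joined to a vertex placed on the anchor. At *offset* $a\in\{0,\dots,L-1\}$, each $p_j$ lies in position $j+a$.

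### 6.1 Optimality of the decomposition theorem

**Proposition 15.** *For infinitely many $n$, there are an $n$-vertex tree $H$ of maximum degree $3$ and a planar graph $G$ with $O(n)$ vertices such that every family of traces covering all embeddings has size $2^{\Omega(\sqrt{n\log n})}$.*

*Proof.* Stack $m$ tracks with $L=m$ and $r=\lceil m\log m\rceil$, and join their anchors by a path. For each double position, join its $2m$ vertices by a vertical path, called a column. This is the planar graph $G$. The tree $H$ consists of the path of anchors and $m$ ropes, so $n=\Theta(m^2\log m)$.

Choose an embedding by picking all offsets, and all vertices used at double positions, independently and uniformly. The unions of one rope image with one column are connected and pairwise intersecting. By the Helly property of subtrees, every tree decomposition of $G$ has a bag that meets all these unions. This bag meets every rope image or every column.

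In the first case, its trace determines all $m$ offsets. In the second, it determines $r$ of the binary choices. A fixed trace of either kind agrees with the random embedding with probability at most $m^{-m}$. A covering family therefore has at least $m^m=2^{\Omega(\sqrt{n\log n})}$ members. ∎

### 6.2 Reduction from Subset Sum

*Proof of Theorem 4.* Let $\lambda=\Theta(\nu)$ bits suffice for the target and all subset sums. Put $b=\lfloor\log\nu\rfloor$. Divide the integers into $m=\lceil\nu/b\rceil$ blocks of size $b$, padding with zeros. Tabulate the $L=2^b$ subset sums of each block.

**A planar formula.** An $m\times\lambda$ array of full adders checks whether numbers $y_1,\dots,y_m$ add up to the target. Express it in 3-CNF, and remove the $O(1)$ crossings per adder with Lichtenstein's crossover gadget [15]. The incidence graph is now plane and has size $O(m\lambda)$.

Draw $m$ disjoint arcs along the rows. Arc $i$ passes through the variables for the bits of $y_i$, meets no other vertex, and crosses $O(\lambda)$ edges.

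Replace each variable by a cycle of implications, with at least two copies and a separate copy for each occurrence. Every variable now occurs at most three times, and with both signs. Route arc $i$ so that it crosses the cycle of each bit of $y_i$.

Wherever an arc crosses the edge from a literal $\xi$ to a clause, put a new variable $z$ at the crossing. Replace $\xi$ by $z$ in that clause and add the clause $\neg z\vee\xi$. This preserves planarity and the feasible values of the old variables. On an implication cycle, $z$ is forced to equal the old variable or its negation. For each bit of $y_i$, designate one such variable on arc $i$.

**The host and the pattern.** Subdivide each incidence edge by a host vertex, called a *slot*. A variable will occupy the slots of its false literals, and a clause will need one of its slots for itself. To *pin* a host vertex is to create a pattern vertex whose list contains only that vertex.

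- Pin each clause. Attach a pattern leaf whose list consists of the slots of the clause.
- Pin each variable that is not on an arc. If it has two slots, attach a leaf with these slots as its list. Otherwise it has a slot $e$ of one sign and slots $f,g$ of the other. Add the host edge $fg$ and a pendant host vertex $e'$ at $e$. Attach a pattern path of two vertices, with lists $\{e,f\}$ and $\{e',g\}$. It occupies either $e,e'$ or $f,g$.
- Replace each arc by a track with a pinned anchor and a rope. The variables on the arc are deleted, and the two slots of each form a double position. The list of $p_j$ contains the vertices in positions $j+a$ for $0\le a<L$, with one restriction. If position $j+a$ belongs to a designated variable, the list contains only the slot prescribed by the $a$-th sum of the block.

The host is planar. To connect the pattern, consider each face of the drawing formed by the incidence graph and the arcs. Inside it, join the pinned vertices still incident with it by a tree of new pinned vertices of degree at most three. This connects all pinned vertices, because the arcs do not separate the plane and two faces sharing an incidence edge also share its clause. Keep a spanning tree of these connections.

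The pattern is now a bounded-degree tree with $O(m(\lambda+L))=O(\nu^2/\log\nu)$ vertices.

**Correctness.** In any embedding, a rope is a simple path in its track that starts before all double positions and ends after them. It therefore visits consecutive positions in order and has a single offset. The lists force the designated variables to spell out the corresponding subset sum. The clause leaves can be placed exactly when every clause has a true literal. Hence an embedding exists exactly when one sum can be chosen from each block so that the total is the target. ∎

Since $\sqrt{n\log n}=O(\nu)$ here, an algorithm for the list problem with running time $2^{o(\sqrt{n\log n})}N^{O(1)}$ would solve these Subset Sum instances in time $2^{o(\nu)}$.

## 7 Conclusion

Connected patterns of bounded degree can be found in planar hosts in time $2^{O(\sqrt{n\log n})}N^{O(1)}$. The same exponent appears in our reductions from 3-SAT and Subset Sum, and it is exact for the decomposition theorem. We leave three questions open.

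- Does Theorem 1 extend to hosts that exclude a fixed minor? Our proof depends on circle packings.
- Can the lists be removed from Theorem 4? Without lists, our running-time lower bound still rests on the hardness of 3-SAT.
- Does Theorem 3 hold when the pattern must be a tree?
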